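\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title{\textbf{On the $3D$ consistency and Liouville integrability of the full Grassmann extended lattice Boussinesq system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grassmann extended lattice Boussinesq system of Konstantinou-Rizos has two odd fields. It was known to be $3D$ consistent only when one of them vanishes, in which case the even fields decouple from the other. We prove consistency without this limit. The proof works over any associative algebra, and for a family of systems indexed by a bi-affine function. We also supply the missing evolution equation, so that corner data determine every field on the cube. Finally, we prove the conjectured Liouville integrability of the associated Yang-Baxter map, and extend it to the transfer maps of every period.
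\end{abstract}

\noindent\textbf{PACS numbers:} 02.30.Ik

\noindent\textbf{Mathematics Subject Classification:} 15A75, 16T25, 37J70, 39A36.

\noindent\textbf{Keywords:} Lattice Boussinesq system, $3D$ consistency, Grassmann algebras, Yang-Baxter maps, transfer maps, Liouville integrability.

\section{Introduction}
Many integrable equations have versions whose fields do not commute, and it is natural to ask which features of integrability survive in them. For equations on quad-graphs a central feature is $3D$ consistency \cite{BS,NW}, which yields Lax pairs and B\"acklund transformations and is closely tied to Yang-Baxter maps. For the maps that arise from periodic initial data, the corresponding feature is Liouville integrability.

The commutative lattice Boussinesq system is well understood. It belongs to the lattice Gel'fand-Dikii hierarchy of \cite{NPCQ}, where Poisson structures for periodic reductions were also considered. Its consistency is treated in \cite{TN,Hietarinta} and, for the nine-point form, in \cite{SZN}. Integrals of its periodic reductions were studied in \cite{KQ}. Non-Abelian hierarchies of modified and related types appear in \cite{Doliwa,Kassotakis}.

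Much less is known in the presence of odd fields. Following \cite{GM,GKM}, a Grassmann extension of the discrete potential KdV equation was found in \cite{KRK}. Its authors proved Liouville integrability for a commutative analogue of their Yang-Baxter map, and observed that the monodromy matrix does not give enough integrals for the transfer maps. Konstantinou-Rizos \cite{KR} then constructed a Boussinesq system with two odd fields $\tau,\theta$, together with a Yang-Baxter map. He proved $3D$ consistency in the limit $\tau\to0$, and left the full system aside because it has no equation for $\tau_{11}$. He also posed the Liouville integrability of the map, and of its bosonic limit, as an open problem. More recently, the bosonic map was extended to division rings in \cite{KRKu}; that work treats neither odd fields nor corner data on the cube. In \cite{AKP}, a Grassmann extended Adler map was shown to be Liouville integrable over the algebra with one generator, where products of odd fields vanish.

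In this paper, we settle both questions left open in \cite{KR}, each in a more general form.

\subsection{Main results}
The system under study is
\begin{equation}\label{BSQ}
\begin{gathered}
D\,(p_{01}-p_{10})=(a-b)q,\qquad (q_{01}-q_{10})D=b-a,\qquad (r_{01}-r_{10})D=(b-a)q_{11},\\
D\,(\tau_{01}-\tau_{10})=(a-b)\tau,\qquad (\theta_{01}-\theta_{10})D=(b-a)\theta_{11},\\
D=p+qq_{11}-r_{11}+\tau\theta_{11}.
\end{gathered}
\end{equation}
This is the system defined by the Lax pair of \cite{KR} (see Remark \ref{signs} for a misprinted sign there). The odd fields act on the even ones through the term $\tau\theta_{11}$, which the limit $\tau\to0$ removes. Our contributions are the following.
\begin{enumerate}
\item Every nondegenerate bi-affine function over an associative algebra defines a Yang-Baxter map, and a lattice system which is consistent on cubes of any dimension (Theorem \ref{YB}). The maps of \cite{KR,KRK} and the division ring Boussinesq map of \cite{KRKu} are special cases.
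\item System \eqref{BSQ} is $3D$ consistent for arbitrary $\tau$, over any associative algebra, and with any number of components in $\tau$ and $\theta$ (Theorem \ref{main}). The solution on the cube is unique up to two values of $\tau$.
\item With three auxiliary fields, \eqref{BSQ} acquires an equation for $\tau_{11}$ and becomes $3D$ consistent with a unique solution (Theorem \ref{strict}).
\item The transfer maps of every period are Liouville integrable, for all values of the parameters (Theorem \ref{Liouville}). Period two gives the conjecture of \cite{KR} (Corollary \ref{conj}).
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{prelim} fixes the notation and the notions of integrability. Section \ref{family} introduces the general family and its Yang-Baxter maps. Section \ref{cube} deals with corner data on the cube, and section \ref{integrability} with Liouville integrability. We end with some open problems. The longest proof is placed in the appendix.

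\section{Preliminaries}\label{prelim}
\subsection{Notation}
Throughout, $R$ is an associative $\mathbb{C}$-algebra with unit. Lattice parameters and the spectral parameter $\lambda$ are complex. On a square with parameters $a,b$, the values of a field are $f,f_{10},f_{01},f_{11}$. On a cube with distinct parameters $a_1,a_2,a_3$, we list the directions of the shifts: $f_1=f_{100}$, $f_{13}=f_{31}=f_{101}$, $f_{123}=f_{111}$, and so on. The three faces through the origin are the \emph{lower} faces. The \emph{upper face at $i$} has vertices $i,ij,ik,123$, where $\{i,j,k\}=\{1,2,3\}$.

\subsection{$3D$ consistency and the Yang-Baxter equation}
\emph{Corner data} are values at the origin and its three neighbours which satisfy the relations that the system imposes on these four vertices alone. Such relations are already present for the commutative Boussinesq system \cite{Hietarinta}, and are used in \cite{KR}. A system is \emph{$3D$ consistent} if generic corner data extend to a solution on the whole cube. In particular, the three upper faces must agree on every field that they determine at the vertex $123$. It is \emph{strictly $3D$ consistent} if the extension is also unique.

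One may instead give data on a monotone path of edges. A \emph{flip} moves the path across one face, computing $f_{01}$ from $f,f_{10},f_{11}$. Written in edge variables, it is a map $S_{a,b}$. A path from the origin to $123$ can be taken to the opposite path by three flips in two ways. These agree exactly when the parametric Yang-Baxter equation holds:
\begin{equation}\label{YBE}
S^{23}_{a_2,a_3}\circ S^{13}_{a_1,a_3}\circ S^{12}_{a_1,a_2}=S^{12}_{a_1,a_2}\circ S^{13}_{a_1,a_3}\circ S^{23}_{a_2,a_3}.
\end{equation}
Here $S^{ij}$ acts on the variables of the edges in directions $i$ and $j$.

\subsection{Grassmann algebra and Liouville integrability}\label{defL}
In the \emph{Grassmann case}, $R$ is a Grassmann algebra, Latin fields are even and Greek fields are odd. For even supermatrices, $\str$ is cyclic, $\sdet$ is multiplicative, and $\sdet\exp=\exp\str$ \cite{Berezin}. The \emph{body} of a function is obtained by setting all odd variables to zero.

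Consider $\mathbb{C}^{2m|2n}$, with coordinates arranged in rows $X_j$ and columns $Y_j$ of matching parities. For an even function $F$, define its gradients by $\delta F=\sum_j(\delta X_j\,\nabla_{X_j}F+\nabla_{Y_j}F\,\delta Y_j)$. The flow of $F$ is
\begin{equation}\label{flow}
\dot X_j=-\nabla_{Y_j}F,\qquad \dot Y_j=\nabla_{X_j}F,
\end{equation}
and $\{F,F'\}$ is the derivative of $F'$ along it. This is the canonical even Poisson bracket.

We call a map \emph{Liouville integrable} if it preserves this bracket and has even invariants $H_1,\dots,H_m$, $N_1,\dots,N_n$ in involution such that:
\begin{enumerate}
\item[(i)] the bodies of the $H_i$ are functionally independent;
\item[(ii)] the $N_i$ have zero body, and at a generic point of $\mathbb{C}^{2m}$ their parts quadratic in the odd variables span the $n$ products $\tilde\tau_l\tilde\theta_l$, for some linear canonical odd coordinates $\tilde\tau_l,\tilde\theta_l$.
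\end{enumerate}
As noted in \cite{AKP}, there is no established definition for Grassmann maps, so this is our convention. It requires one integral for each canonical pair, and for $n=0$ it is the usual definition.

\section{A family of lattice systems and their lifts to Yang-Baxter maps}\label{family}
\subsection{The lattice systems}
Let $X$ be a row and $Y$ a column of the same length, with entries in $R$. Fix an invertible block matrix $K$ over $R$, and the corresponding bi-affine function:
\[
K=\begin{pmatrix}-k_0&-k_2\\ k_1&k_3\end{pmatrix},\qquad D(X,Y)=k_0+Xk_1+k_2Y+Xk_3Y\in R.
\]
Consider the system
\begin{subequations}\label{gen}
\begin{align}
X_{01}-X_{10}&=(a-b)\,D^{-1}(k_2+Xk_3),\label{genX}\\
Y_{01}-Y_{10}&=(b-a)\,(k_1+k_3Y_{11})D^{-1},\label{genY}
\end{align}
\end{subequations}
where $D=D(X,Y_{11})$ is required to be invertible. It is unchanged when the two directions and their parameters are interchanged. Put
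\[
U(X)=\begin{pmatrix}1&X\\0&I\end{pmatrix},\qquad V(Y)=\begin{pmatrix}1&0\\Y&I\end{pmatrix},\qquad \Lambda_a=\begin{pmatrix}a-\lambda&0\\0&I\end{pmatrix},\qquad [Y]=\begin{pmatrix}1\\Y\end{pmatrix},
\]
and
\begin{equation}\label{L}
L_a(X,Y)=K^{-1}U(X)\Lambda_aV(-Y)=K^{-1}\begin{pmatrix}a-\lambda-XY&X\\-Y&I\end{pmatrix}.
\end{equation}
This matrix is invertible for $\lambda\neq a$. Its last factor is the familiar Darboux matrix of NLS type. For Yang-Baxter maps with commutative Lax matrices linear in $\lambda$, see \cite{KP}.

\begin{proposition}\label{Laxprop}
If $D$ is invertible, system \eqref{gen} is equivalent to
\begin{equation}\label{Lax}
L_a(X_{01},Y_{11})L_b(X,Y_{01})=L_b(X_{10},Y_{11})L_a(X,Y_{10}).
\end{equation}
\end{proposition}
\begin{proof}
Let $g=k_2+Xk_3$, $h=k_1+k_3Y_{11}$, $\Delta X=X_{01}-X_{10}$ and $\Delta Y=Y_{01}-Y_{10}$. Then
\begin{equation}\label{Gamma}
\Gamma:=U(-X)KV(Y_{11})=\begin{pmatrix}-D&-g\\h&k_3\end{pmatrix}.
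\end{equation}
Inverting both sides of \eqref{Lax} turns it into $V(\Delta Y)\Lambda_b^{-1}\Gamma\Lambda_a^{-1}=\Lambda_a^{-1}\Gamma\Lambda_b^{-1}U(\Delta X)$. The upper left blocks agree identically, and the other three give
\[
D\,\Delta X=(a-b)g,\qquad \Delta Y\,D=(b-a)h,\qquad \Delta Y\,g+h\,\Delta X=0.
\]
The first two equations are \eqref{gen}, and they imply the third.
\end{proof}

For the Boussinesq system we take $X=(p,q,\tau)$, $Y=(s,r,\theta)^T$ and $D(X,Y)=p+qs-r+\tau\theta$. Here $\tau$ may be a row and $\theta$ a column of any common length. Then $K$ is a permutation matrix, and
\begin{equation}\label{LB}
L_a(X,Y)=\begin{pmatrix}-s&1&0&0\\-r&0&1&0\\a-\lambda-ps-qr-\tau\theta&p&q&\tau\\-\theta&0&0&I\end{pmatrix}
\end{equation}
is the Lax matrix of \cite{KR}. We have $g=(q,-1,\tau)$ and $h=(1,s_{11},\theta_{11})^T$. Hence $q_{01}-q_{10}=s_{01}-s_{10}$, so flips preserve the condition that $s=q$ at each vertex. Under this condition \eqref{gen} is \eqref{BSQ}.

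\begin{remark}\label{examples}
More generally, for $X=(x_1,\dots,x_m,\tau)$ and $Y=(y_1,\dots,y_m,\theta)^T$, the function
\[
D=x_1+x_2y_1+\dots+x_my_{m-1}-y_m+\tau\theta
\]
gives a system of Gel'fand-Dikii type of order $m+1$, which admits the reduction $x_m=y_1$. For $m=1$ this is the Grassmann extended KdV system of \cite{KRK}, with the signs of $a,b$ reversed. For $m=2$ without $\tau,\theta$ it is the system of \cite{KRKu}. The choice $D=1+XY$ gives systems of Adler-Yamilov type \cite{AY}.
\end{remark}

\subsection{Lift to a Yang-Baxter map}
Assign to each edge the value of $X$ at its tail and the value of $Y$ at its head. A flip becomes
\begin{equation}\label{S}
S_{a,b}:\big((X,Y),(X',Y')\big)\mapsto\Big(\big(X'+(a-b)D^{-1}(k_2+Xk_3),\,Y'\big),\ \big(X,\,Y+(b-a)(k_1+k_3Y')D^{-1}\big)\Big),
\end{equation}
with $D=D(X,Y')$. We use the trifactorisation method of \cite{Veselov,KP}. As in \cite{KRK,KR}, the two outermost variables are held fixed. Looking at kernels replaces the elimination of variables carried out there.

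\begin{lemma}\label{tri}
Let $a_1,a_2,a_3$ be distinct. The product $T=L_{a_3}(X'',Y'')L_{a_2}(X',Y')L_{a_1}(X,Y)$, together with $X$ and $Y''$, determines $Y,X',Y',X''$.
\end{lemma}
\begin{proof}
For any $\hat X,\hat Y$, formula \eqref{L} gives
\begin{align}
L_a(X,Y)|_{\lambda=b}\,[\hat Y]&=K^{-1}U(X)\begin{pmatrix}a-b\\ \hat Y-Y\end{pmatrix},\label{right}\\
(1,-\hat X)K\,L_a(X,Y)|_{\lambda=a}&=(0,X-\hat X)V(-Y).\nonumber
\end{align}
At $\lambda=a_1$ the two left factors of $T$ are invertible, so $Y$ is the only $\hat Y$ with $T(a_1)[\hat Y]=0$. Likewise, $X''$ is the only $\hat X$ with $(1,-\hat X)KT(a_3)=0$. The outer factors are now known. Cancelling them at any $\lambda\ne a_1,a_3$ gives the middle factor, and hence $X',Y'$.
\end{proof}

\begin{theorem}\label{YB}
Let $R$ and $K$ be as above, and let $a_1,\dots,a_d$ be distinct.
\begin{enumerate}
\item[(i)] Map \eqref{S} satisfies \eqref{YBE} wherever both sides are defined.
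\item[(ii)] Give data on the path in $\{0,1\}^d$ which takes the directions in the order $1,\dots,d$. Suppose that $D$ is invertible along all sequences of flips in which each step creates a new inversion of this order. Then the data extend uniquely to a solution of \eqref{gen} on all two-dimensional faces of $\{0,1\}^d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) A flip preserves $X$ at the start of a path and $Y$ at its end. By Proposition \ref{Laxprop}, it also preserves the product of the Lax matrices along the path. Both sides of \eqref{YBE} end on the same path, so Lemma \ref{tri} shows that they agree.

(ii) Paths correspond to permutations, and the given sequences of flips to reduced words. Two reduced words for the same permutation are connected by commutation and braid moves \cite[Theorem 3.3.1]{BB}. Flips at non-adjacent vertices commute, and (i) is the braid relation. So every path receives well-defined data, and the data on two paths which differ by one face are related by the flip across it. Any two paths through a given vertex are connected by flips which do not move that vertex. The value there is therefore independent of the path. Uniqueness holds because each flip is forced by \eqref{gen}.
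\end{proof}

For the Grassmann Boussinesq system the hypothesis of (ii) holds generically, since flips are birational.

\section{$3D$ consistency of the full Grassmann extended Boussinesq system}\label{cube}
\subsection{Corner data}
We first write \eqref{genY} as a projective action of the Lax matrix, in the spirit of \cite{SV}.

\begin{lemma}\label{proj}
Let $a\neq b$. Equation \eqref{genY} holds, with $D$ invertible, if and only if
\[
L_a(X,Y_{10})|_{\lambda=b}\,[Y_{01}]=[Y_{11}]\,e\qquad\text{for some invertible }e\in R.
\]
\end{lemma}
\begin{proof}
Multiply by $U(-X)K$ and use \eqref{Gamma} and \eqref{right}. The relation becomes $De=b-a$ and $Y_{01}-Y_{10}=he$.
\end{proof}

Thus \eqref{genY} can be solved for $Y_{11}$ exactly when the first entry of the left-hand side is invertible, and the solution is unique. We then call the face \emph{regular}. For \eqref{BSQ}, this entry is $q_{01}-q_{10}$.

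\begin{proposition}\label{corner}
Suppose that \eqref{gen} holds on the lower faces and that the upper faces are regular. Then the three upper faces give the same $Y_{123}$. For every $X_{12}$ there are unique $X_{13},X_{23}$ such that \eqref{gen} holds on all six faces.
\end{proposition}
\begin{proof}
Apply Lemma \ref{proj} twice. Up to invertible right factors, the vectors $[Y_{123}]$ given by the upper faces at $1$ and at $2$ are
\[
L_{a_2}(X_1,Y_{12})L_{a_1}(X,Y_1)\big|_{\lambda=a_3}[Y_3]\qquad\text{and}\qquad L_{a_1}(X_2,Y_{12})L_{a_2}(X,Y_2)\big|_{\lambda=a_3}[Y_3].
\]
These coincide, by \eqref{Lax} on the lower face in directions $1,2$. By symmetry, the third face gives the same value.

Given $X_{12}$, equation \eqref{genX} on the upper faces at $1$ and $2$ defines $X_{13}$ and $X_{23}$. Five faces are now solved. Start from the path $0,1,12,123$. Three flips across solved faces lead to the path $0,3,23,123$, and two flips across the other solved faces lead to $0,3,13,123$. The flip across the sixth face is defined, because $D(X_3,Y_{123})$ is invertible by Lemma \ref{proj}. By Theorem \ref{YB}(i), it takes the data on the latter path to the data on the former. This is \eqref{gen} on the sixth face.
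\end{proof}

As in \cite{KR}, we now integrate the first equation of \eqref{BSQ} to an equation on edges, and solve the others for the values at $11$:
\begin{subequations}\label{full}
\begin{align}
p_{10}&=r-q_{10}q,\qquad p_{01}=r-q_{01}q,\label{full-p}\\
q_{11}&=(r_{01}-r_{10})(q_{01}-q_{10})^{-1},\label{full-q}\\
\theta_{11}&=(\theta_{01}-\theta_{10})(q_{01}-q_{10})^{-1},\label{full-th}\\
r_{11}&=p+qq_{11}+\tau\theta_{11}+(a-b)(q_{01}-q_{10})^{-1},\label{full-r}\\
\tau_{01}+q_{01}\tau&=\tau_{10}+q_{10}\tau.\label{full-tau}
\end{align}
\end{subequations}
Equation \eqref{full-p} is imposed on every edge. By \eqref{full-q}, its two values for $p_{11}$ agree:
\begin{equation}\label{p11}
p_{11}=r_{10}-q_{11}q_{10}=r_{01}-q_{11}q_{01}.
\end{equation}

\begin{theorem}\label{main}
System \eqref{full} is $3D$ consistent over any $R$. More precisely, take corner data, so that
\[
p_i+q_iq=r,\qquad \tau_i+q_i\tau=\sigma,\qquad i=1,2,3,
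\]
for some $\sigma$. Assume that the differences $q_j-q_i$ and $q_{ik}-q_{ij}$ are invertible. Then $p,q,r,\theta$ are determined at all vertices, and the three upper faces give the same $p_{123},q_{123},r_{123},\theta_{123}$. For every choice of $\tau_{12}$ and $\tau_{123}$, there is exactly one solution on the cube.
\end{theorem}
\begin{proof}
Equations \eqref{full-q}--\eqref{full-r} define $Y_{ij}=(q_{ij},r_{ij},\theta_{ij})^T$. With the conditions on the corner data, they give \eqref{gen} on the lower faces. Apply Proposition \ref{corner} with $X_{12}=(r_1-q_{12}q_1,\,q_{12},\,\tau_{12})$. We obtain a common $Y_{123}$, independent of $\tau_{12}$, and a solution of \eqref{gen} on the cube.

On the upper face at $1$, equation \eqref{genX} reads $X_{13}-X_{12}=(q_{13}-q_{12})(-q_1,1,-\tau_1)$. So the first two entries of $X_{13}$ are $r_1-q_{13}q_1$ and $q_{13}$, as \eqref{full} requires. By \eqref{p11}, the same argument applies to $X_{23}$, and \eqref{full-p} holds on all edges ending at the vertices $ij$. Finally, \eqref{p11} on the upper faces shows that $p_{123}=r_{ij}-q_{123}q_{ij}$ is independent of the pair $ij$. No equation contains $\tau_{123}$.
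\end{proof}

The consistency theorem of \cite{KR} is the Grassmann case with $\tau\equiv0$. Proposition \ref{corner} applies in the same way to the KdV system of \cite{KRK}, which is described in \cite{KR} as not $3D$ consistent. What fails for that system is only the uniqueness of $\tau$.

In the Grassmann case the values at $123$ can be written down, which gives a direct check. Put $\langle f\rangle=\sum_i f_i\prod_{j\neq i}(q_i-q_j)^{-1}$. Then $q_{13}-q_{12}=(q_3-q_2)\langle r\rangle$, $\theta_{13}-\theta_{12}=(q_3-q_2)\langle\theta\rangle$ and $r_{13}-r_{12}=(q_3-q_2)\big(q\langle r\rangle+\tau\langle\theta\rangle-\langle a\rangle\big)$. Using $\langle aq\rangle=q_1\langle a\rangle+(a_3-a_2)/(q_3-q_2)$, the upper face at $1$ gives the symmetric expressions
\begin{equation}\label{explicit}
\theta_{123}=\frac{\langle\theta\rangle}{\langle r\rangle},\qquad q_{123}=q+\frac{\tau\langle\theta\rangle-\langle a\rangle}{\langle r\rangle},\qquad r_{123}=r+\frac{\sigma\langle\theta\rangle-\langle aq\rangle}{\langle r\rangle}.
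\end{equation}

\begin{remark}\label{signs}
The arXiv text of \cite{KR} has $a-b$ in place of $b-a$ in the $\theta$-equation of \eqref{BSQ}, and in the matching component of the map. By Proposition \ref{Laxprop}, our sign is the one forced by the Lax matrix \eqref{LB}. The solved form printed there differs from \eqref{full} in the sign of the parameters, which is harmless, and in the sign of the terms $q_{01}\tau$, $q_{10}\tau$ of \eqref{full-tau}, which is not. With that sign, the upper face at $i$ would add $2q_i\tau\theta_{123}$ to $r_{123}$ in \eqref{explicit}.
\end{remark}

\subsection{An equation for $\tau_{11}$}
The freedom in Theorem \ref{main} cannot be removed within \eqref{full}. However, \eqref{full-tau} is satisfied by the first component of any solution of the linear problem. We therefore let $\tau$ be such a component, an idea borrowed from equations with self-consistent sources \cite{Melnikov}. Let $\Phi=(\tau,\sigma,\rho,t)^T$, where $\sigma,\rho$ have the shape of $\tau$ and $t$ is square. In the Grassmann case $\sigma,\rho$ are odd and $t$ is even. We impose $\Phi_{10}=L_a(X,Y_{10})|_{\lambda=0}\,\Phi$, that is,
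\begin{equation}\label{Phi}
\tau_{10}=\sigma-q_{10}\tau,\quad \sigma_{10}=\rho-r_{10}\tau,\quad t_{10}=t-\theta_{10}\tau,\quad \rho_{10}=a\tau+p\tau_{10}+q\sigma_{10}+\tau t_{10},
\end{equation}
and likewise on every edge, with the parameter of that edge. This implies \eqref{full-tau}, and gives
\[
\tau_{11}=\rho-r_{10}\tau-q_{11}\tau_{10}.
\]
Every solution of \eqref{full} on a single square arises in this way, for suitable $\sigma$ and $\rho$. In particular, the coupling $\tau\theta_{11}$ is retained.

\begin{theorem}\label{strict}
System \eqref{full}, \eqref{Phi} is strictly $3D$ consistent. All eight fields at the origin, and $q_i,r_i,\theta_i$ for $i=1,2,3$, may be chosen freely, subject to the invertibility assumptions of Theorem \ref{main}.
\end{theorem}
\begin{proof}
The edge equations give $p_i$ and $\Phi_i$, and hence corner data as in Theorem \ref{main}. So $p,q,r,\theta$ are determined consistently on the cube. On each lower face \eqref{Lax} holds, so the two edges ending at $ij$ give the same $\Phi_{ij}$. In particular $\tau_{ij}+q_{ij}\tau_i=\sigma_i$, which implies \eqref{full-tau} on the upper face at $i$. Thus \eqref{full}, and with it \eqref{Lax}, holds on the upper faces. Any two of the three edges ending at $123$ lie on a common upper face, so they give the same $\Phi_{123}$.
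\end{proof}

\section{Liouville integrability of the Yang-Baxter map and its transfer maps}\label{integrability}
We now work in the Grassmann case, with one pair of odd fields. Consider a periodic staircase with $M\geq2$ edges. Edge $j\in\mathbb{Z}/M\mathbb{Z}$ carries a parameter $a_j$ and variables $X_j=(p_j,q_j,\tau_j)$, $Y_j=(s_j,r_j,\theta_j)^T$. The phase space is $\mathcal{P}_M=\mathbb{C}^{4M|2M}$, with the bracket of section \ref{defL}. The flip $\mathcal{F}_j$ interchanges $a_j$ and $a_{j+1}$, and acts by
\begin{equation}\label{flip}
Y_j\mapsto Y_j+\Delta\,(1,s_{j+1},\theta_{j+1})^T,\qquad X_{j+1}\mapsto X_{j+1}+\Delta\,(-q_j,1,-\tau_j),\qquad \Delta=\frac{a_{j+1}-a_j}{D(X_j,Y_{j+1})}.
\end{equation}
A \emph{transfer map} (cf.\ \cite{Veselov}) is any composition of flips and cyclic relabellings which restores the sequence $(a_1,\dots,a_M)$. For $M=2$, the flip $\mathcal{F}_1$ followed by the relabelling is $S_{a_1,a_2}$.

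Put
\begin{equation}\label{ABJ}
J_j=q_j-s_{j-1},\qquad A_j=q_j-s_{j+2},\qquad B_j=p_j-r_{j+1}+q_js_{j+1}.
\end{equation}
Periodic initial data for \eqref{BSQ} form the subspace where all $J_j$ vanish. The $J_j$ commute, and the flow of $J_{j+1}$ adds the same constant to $p_j$ and $r_{j+1}$. The quotient of this subspace by these flows is a symplectic space $\mathcal{Q}_M\cong\mathbb{C}^{2M|2M}$, with coordinates $q_j,B_j,\tau_j,\theta_j$.

\begin{theorem}\label{Liouville}
For every $M\geq2$ and all $a_1,\dots,a_M\in\mathbb{C}$, every transfer map is Liouville integrable on $\mathcal{P}_M$, and induces a Liouville integrable map on $\mathcal{Q}_M$. The integrals are polynomial.
\end{theorem}
\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

For $M=2$, write the variables $(p,q,s,r,\tau,\theta)$ of the two edges as $(x_1,\dots,x_4,\chi_1,\chi_2)$ and $(y_1,\dots,y_4,\psi_1,\psi_2)$, with parameters $a,b$. Then $A_1=x_2-x_3$, $A_2=y_2-y_3$, $B_1=x_1-y_4+x_2y_3$ and $B_2=y_1-x_4+y_2x_3$. The invariants of the bosonic map found in \cite{KR} are
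\[
I_1=A_1+A_2,\quad I_2=x_1+y_1+x_2y_2,\quad I_3=x_4+y_4-x_3y_3,\quad I_4=aA_2+bA_1-B_1B_2.
\]
It was conjectured there that a suitable Poisson bracket puts the invariants in involution.

\begin{corollary}\label{conj}
The Grassmann extended Boussinesq map $S_{a,b}$ is Liouville integrable, with integrals
\begin{align*}
H_1&=I_1,\qquad H_2=I_2-I_3,\qquad H_3=I_4-A_1\psi_1\psi_2-A_2\chi_1\chi_2-\chi_1\psi_2-\psi_1\chi_2,\\
H_4&=(x_2-y_3)(y_2-x_3),\qquad N_1=\chi_1\chi_2+\psi_1\psi_2,\\
N_2&=(B_2-1)\chi_1\psi_2+(B_1-1)\psi_1\chi_2-(a+A_1)\psi_1\psi_2-(b+A_2)\chi_1\chi_2.
\end{align*}
It also preserves a bracket of rank $6|4$, with Casimirs $I_1,I_2$, for which $I_1,I_2,I_3,H_3,H_4,N_1,N_2$ are all in involution. Its bosonic limit is Liouville integrable, in the usual sense, for both brackets.
\end{corollary}
\begin{proof}
For $M=2$, the determinant \eqref{f} expands as
\[
f=(\lambda-a)(\lambda-b)+(H_3-\lambda H_1)w+H_2w^2-w^3+\frac{w(\lambda N_1+N_2)}{w-1}+\frac{w(w+1)N_1^2}{2(w-1)^2}.
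\]
Moreover, $J_1+J_2=H_1$ and $J_1J_2=H_4$. So the first claim is the case $M=2$ of Appendix \ref{app}.

By \eqref{flip}, $I_2$ is invariant. The flow of $I_1$ translates $x_1,y_1,x_4,y_4$ at unit speed, so $\{I_1,I_2\}=2$. Hence the map preserves the Dirac bracket
\[
\{F,F'\}_*=\{F,F'\}+\tfrac12\big(\{F,I_1\}\{I_2,F'\}-\{F,I_2\}\{I_1,F'\}\big),
\]
which has rank $6|4$ and Casimirs $I_1,I_2$. It agrees with the canonical bracket on functions that commute with $I_1$. So the $H_i$ and $N_i$ remain in involution, and they commute with $I_3=I_2-H_2$. Finally, $I_2$ is independent of the bodies of the $H_i$, since the flow of $I_1$ preserves those and changes $I_2$.
\end{proof}

\begin{remark}
The odd terms in $H_3$ are needed. The function $I_4$ is listed in \cite{KR} as an invariant of the Grassmann map too, but it changes by $\Delta(A_2-A_1+\Delta)\chi_1\psi_2$, where $\Delta=(b-a)/(B_1+\chi_1\psi_2)$.
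\end{remark}

\begin{remark}
Appendix \ref{app} also applies when $\tau_j,\theta_j$ commute, with the ordinary trace and determinant, and with $w-1$ in place of its inverse in \eqref{dual}. Conditions (i) and (ii) of section \ref{defL} then make the differentials of the integrals independent at generic small $\tau,\theta$. We obtain maps of $\mathbb{C}^{6M}$ which are Liouville integrable in the usual sense.
\end{remark}

\section{Concluding remarks}
The interaction of even and odd fields in \eqref{BSQ} destroys neither $3D$ consistency nor Liouville integrability. Consistency depends only on the factorised form \eqref{L} of the Lax matrix, which is why it needs no commutation rules. The absence of $\tau_{11}$ affects uniqueness alone, and Theorem \ref{strict} restores it.

Two questions remain open.
\begin{enumerate}
\item We have proved Liouville integrability only for the Boussinesq case with one pair of odd fields. For the other systems of Remark \ref{examples}, the independent integrals have yet to be counted.
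\item Expanding $S_{a,b}$ in a basis of a finite-dimensional Grassmann algebra gives a commutative map, as in \cite{AKP}. We do not know whether the integrability of these maps follows from Theorem \ref{Liouville}.
\end{enumerate}

\appendix
\section{Proof of theorem \ref{Liouville}}\label{app}
Let $L_j=L_{a_j}(X_j,Y_j)$ and $T(\lambda)=L_M\cdots L_1$.

\subsection{Invariance of the bracket}
The function $(a_{j+1}-a_j)\log D(X_j,Y_{j+1})$ does not involve $Y_j$ or $X_{j+1}$. Its flow \eqref{flow} therefore fixes $X_j,Y_{j+1}$, and moves $Y_j,X_{j+1}$ with constant velocity. Its time-one map is \eqref{flip}. Thus flips preserve the bracket, as do relabellings. Flips fix every $J_j$, and relabellings permute them. So transfer maps descend to symplectic maps of $\mathcal{Q}_M$.

\subsection{The spectral integrals}
By \eqref{Lax} and cyclicity, the functions $\str T(\lambda)^l$ are invariants. To see that they commute, we give the usual Sklyanin bracket argument in a form which needs no sign conventions.

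Fix $\mu\in\mathbb{C}$ and let $F=\frac1l\str T(\mu)^l$. Then $\delta F=\sum_j\str(C_j\,\delta L_j)$, where $C_j=L_{j-1}\cdots L_1T^{l-1}L_M\cdots L_{j+1}$ is evaluated at $\mu$. Note that $L_j(\mu)C_j=C_{j+1}L_{j+1}(\mu)$, with indices modulo $M$.

Drop the index $j$, and put $\Theta=CK^{-1}$, $\Omega=KL(\mu)$ and $E=\diag(1,0,0,0)$. Label the blocks in \eqref{L} by $0$ and $1$. Since $\Theta_{00}$ is even, cyclicity gives
\[
\str(\Theta\,\delta\Omega)=\delta X\,(\Theta_{10}-Y\Theta_{00})-(\Theta_{01}+\Theta_{00}X)\,\delta Y.
\]
Along the flow of $F$ we thus have $\dot X=(\Theta\Omega)_{01}$ and $\dot Y=(\Omega\Theta)_{10}$. Also,
\[
-\dot XY-X\dot Y=-\Theta_{01}Y-X\Theta_{10}=(\Theta\Omega-\Omega\Theta)_{00}.
\]
Together these say that $\dot\Omega=E\Theta\Omega-\Omega\Theta E$. As $L(\lambda)=L(\mu)-(\lambda-\mu)K^{-1}E$, this is equivalent to
\[
(\lambda-\mu)\dot L_j(\lambda)=L_j(\mu)C_jL_j(\lambda)-L_j(\lambda)C_jL_j(\mu).
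\]
The sum for $\dot T$ telescopes to $(\lambda-\mu)\dot T(\lambda)=T(\mu)^lT(\lambda)-T(\lambda)T(\mu)^l$. Hence the supertraces of all powers of $T(\lambda)$ commute with $F$.

\subsection{A scalar form of the spectral problem}
Let $Z$ be the shift $(Z\phi)_j=\phi_{j+1}$ on sequences with $\phi_{j+M}=w\phi_j$. It is an $M\times M$ matrix with $Z^M=w$. In this subsection, $a,p,q,s,r,\tau,\theta,A,B$ denote diagonal matrices. Define
\begin{equation}\label{f}
\mathcal{A}(w)=a+BZ+AZ^2-Z^3,\qquad f(\lambda,w)=\det\big(\lambda-\mathcal{A}(w)+\tau Z(Z-1)^{-1}\theta\big).
\end{equation}
Since $Z(Z-1)^{-1}=(Z+\dots+Z^M)/(w-1)$, the function $f$ is a polynomial in $\lambda$ and a Laurent polynomial in $w-1$. Its coefficients are even polynomials in the fields. We claim that
\begin{equation}\label{dual}
\sdet(w-T(\lambda))=\pm(w-1)^{-1}f(\lambda,w),
\end{equation}
with a sign depending only on $M$.

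Consider the operator $\Psi\mapsto(\Psi_{j+1}-L_j\Psi_j)_j$ on four-component sequences with $\Psi_{j+M}=w\Psi_j$. Eliminating $\Psi_2,\dots,\Psi_M$ shows that its superdeterminant is $\pm\sdet(w-T)$. Alternatively, let $\phi$ be the first component of $\Psi$. Rows $1,2,4$ of \eqref{LB} express the other three components as
\[
(Z+s)\phi,\qquad (Z^2+Zs+r)\phi,\qquad -(Z-1)^{-1}\theta\phi.
\]
The block eliminated here is triangular, with diagonal blocks $-1$, $-1$ and, in the odd position, $Z-1$. It contributes $\pm(w-1)^{-1}$. Substitution into row $3$ gives the Schur complement
\[
\lambda-a+Z^3+Z^2s+Zr-pZ-qZ^2-qZs+\tau Z(Z-1)^{-1}\theta,
\]
which is the matrix in \eqref{f}. This proves \eqref{dual}.

For large $w$ we have $\sdet(w-T)=w^2\exp\big(-\sum_{l\geq1}\str T^l/(lw^l)\big)$. So the coefficients of $f$ are invariants in involution. They depend on the fields only through $A_j,B_j,\tau_j,\theta_j$.

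\subsection{The additional integrals}
The flows of the $J_j$ fix all of $A_j,B_j,\tau_j,\theta_j$. Hence the elementary symmetric functions of the $J_j$ are invariants which commute with $f$ and with each other.

If $3\mid M$ we need more. Let $G_j=p_{j+1}-r_{j-1}+q_js_j$. The flip $\mathcal{F}_j$ can affect only $G_j$ and $G_{j+1}$, and \eqref{flip} shows that it fixes both. For constants $c_j$, the flow of $\sum_jc_jG_j$ is
\[
\dot p_j=-c_jq_j,\qquad \dot q_j=c_{j+1},\qquad \dot s_j=c_{j-1},\qquad \dot r_j=c_js_j.
\]
It follows that
\[
\dot A_j=\dot B_j=0,\qquad \dot J_j=c_{j+1}-c_{j-2},\qquad \dot G_j=c_{j-1}J_j-c_{j+1}J_{j+1}.
\]
Let $G^{(i)}$ and $J^{(i)}$ be the sums of $G_j$ and $J_j$ over $j\equiv i\pmod3$. Then the $G^{(i)}$ commute with $f$ and with all $J_j$, and $\{G^{(i)},G^{(i+1)}\}=J^{(i+1)}$. Transfer maps permute the $G^{(i)}$.

On $\mathcal{Q}_M$ the $G^{(i)}$ commute, and we add their three elementary symmetric functions to the list of integrals. On $\mathcal{P}_M$ we add only $W=G^{(0)}G^{(1)}G^{(2)}$. Since
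\[
\{G^{(0)},W\}=G^{(0)}\big(J^{(1)}G^{(2)}-J^{(0)}G^{(1)}\big)\neq0,
\]
the function $W$ is independent of the $J_j$ and of the bodies of the coefficients of $f$.

\subsection{Independence of the bodies}
Let $f_0=\det(\lambda-\mathcal{A}(w))$. We show that the differentials of the bodies of our integrals have generic rank at least $2M$ on $\mathcal{P}_M$, and at least $M$ on $\mathcal{Q}_M$. In computing the rank, we may use the $J_j$ and the $G^{(i)}$ in place of their elementary symmetric functions.

Give $q,s$ weight $1$, give $p,r$ weight $2$, and give $a$ weight $3$. Then $f_0$ is homogeneous if $\lambda$ and $w$ have weights $3$ and $M$. So its coefficients in $\lambda,w$ are homogeneous, as are $J_j$, $G_j$ and all Jacobian minors of these functions. If such a minor is nonzero at $a=0$, that value is its part of highest weight in the fields, so it is nonzero for every $a$. We may therefore take all $a_j=0$.

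We use the standard fact that polynomials are independent if their lowest Taylor terms at some point are algebraically independent. Note that the value of $f_0$ at any numerical $(\lambda,w)$ is a linear combination of its coefficients.

\medskip\noindent\emph{The space $\mathcal{P}_M$.} Use coordinates $q_j,s_j,B_j,r_j$, and expand at $q_j=A_*$, $s_j=r_j=0$, $B_j=B_*$, where $A_*,B_*$ are constants. Write the deviation of a sequence $x_j$ from its base value as $\sum_{\omega^M=1}\hat x_\omega\omega^j$. Then
\[
\hat A_\omega=\hat q_\omega-\omega^2\hat s_\omega,\qquad \hat J_\omega=\hat q_\omega-\omega^{-1}\hat s_\omega.
\]
These two forms are independent if $\omega^3\neq1$, and equal otherwise. Put
\[
P(z)=B_*z+A_*z^2-z^3,\qquad \ell(\omega,z)=\hat B_\omega+z\hat A_\omega.
\]
For $w\neq0$, the sequences $e_z=(z^j)_j$ with $z^M=w$ form a basis, and
\begin{equation}\label{modes}
\mathcal{A}(w)e_z=P(z)e_z+z\sum_\omega\ell(\omega,z)e_{\omega z}.
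\end{equation}
Call $(\omega,z)$ a \emph{resonance} if $\omega^M=1$, $\omega\neq1$, $z\neq0$ and $P(\omega z)=P(z)$. The last condition reads
\begin{equation}\label{res}
B_*+A_*(1+\omega)z-(1+\omega+\omega^2)z^2=0.
\end{equation}
Choose $A_*B_*\neq0$, with $A_*^2/B_*$ outside a suitable finite set. Then \eqref{res} has two distinct nonzero roots if $\omega^3\neq1$, and one nonzero root if $\omega$ is a primitive cube root of unity. We may also assume that $P$ never takes the same value at three distinct points $z,\omega z,\omega'z$. Indeed, by Vi\`ete's formulae this would force $A_*^2/B_*=-(1+\omega+\omega')^2/(\omega+\omega'+\omega\omega')$.

Choose $z_0\neq0$ which occurs in no resonance. At $(\lambda,w)=(P(z_0),z_0^M)$, the unperturbed matrix $\lambda-\mathcal{A}(w)$ is diagonal in the basis $e_z$, with exactly one zero entry. By \eqref{modes}, the lowest term of $f_0$ there is a nonzero multiple of $\ell(1,z_0)$. For a resonance there are exactly two zero entries. So the lowest term of $f_0(P(z),z^M)$ is a nonzero multiple of
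\begin{equation}\label{quad}
\ell(1,z)\,\ell(1,\omega z)-\ell(\omega,z)\,\ell(\omega^{-1},\omega z).
\end{equation}

The forms $\hat J_\omega$ for all $\omega$, the form $\ell(1,z_0)$, and the forms $\ell(\omega,z)$ for all resonances are linearly independent. To see this, group them by $\omega$. If $\omega^3\neq1$, the three forms in the group span $\hat J_\omega,\hat A_\omega,\hat B_\omega$. If $\omega^3=1$, there are two forms, and only one involves $\hat B_\omega$.

The first product in \eqref{quad} is a polynomial in $\hat J_1$ and $\ell(1,z_0)$. The involution $(\omega,z)\mapsto(\omega^{-1},\omega z)$ splits the resonances into disjoint pairs, and the second product multiplies the two forms of one pair. Hence the $\hat J_\omega$, the form $\ell(1,z_0)$, and one expression \eqref{quad} for each pair are algebraically independent.

There are $M-1$ pairs if $3\nmid M$, which gives rank $M+1+(M-1)=2M$. There are $M-2$ pairs if $3\mid M$, which gives rank $2M-1$, and $W$ raises it to $2M$.

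\medskip\noindent\emph{The space $\mathcal{Q}_M$.} Here $A_j=q_j-q_{j+3}$, so $\hat A_\omega=(1-\omega^3)\hat q_\omega$. Expand at $q_j=0$, $B_j=B_*\neq0$, so that $A_*=0$. Equation \eqref{res} has two distinct nonzero roots if $\omega^3\neq1$, and none for a primitive cube root of unity. A triple coincidence would require $1+\omega+\omega'=0$. Then $\omega$ would be a primitive cube root of unity, so this does not occur. The computation of the lowest terms is thus unchanged, and $\ell(1,z)=\hat B_1$.

If $3\nmid M$, the $M-1$ pairs and $\hat B_1$ give rank $M$. If $3\mid M$, there are $M-3$ pairs. The linear part of $G^{(i)}$ is that of $\sum_{j\equiv i+1}B_j$. These linear parts span the three forms $\hat B_\omega$ with $\omega^3=1$, so the rank is again $M$. This proves condition (i) of section \ref{defL} on both spaces.

\subsection{The integrals with zero body}
Let $N(\lambda)=\operatorname{Res}_{w=1}f(\lambda,w)$. It has degree less than $M$, because $f$ is monic of degree $M$ in $\lambda$. It has zero body, because $f_0$ is polynomial in $w$. At $w=1$ every entry of $Z+\dots+Z^M$ equals $1$. So the part of $N(\lambda)$ quadratic in the odd variables is
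\[
\sum_{i,j}\adj\big(\lambda-\mathcal{A}(1)\big)_{ji}\,\tau_i\theta_j.
\]
On both spaces $\mathcal{A}(1)$ generically has simple spectrum. Indeed, for $q_j=s_j=0$ and $B_j=B_*\to\infty$, the matrix $\mathcal{A}(1)/B_*$ tends to the cyclic shift. At each of the $M$ eigenvalues, the adjugate is a nonzero multiple of the corresponding spectral projector. Expand the vector $(\tau_j)$ in an eigenbasis of $\mathcal{A}(1)$, and $(\theta_j)$ in the dual basis, with coordinates $\tilde\tau_l$ and $\tilde\theta_l$. The quadratic parts of the $M$ coefficients of $N(\lambda)$ then span the products $\tilde\tau_l\tilde\theta_l$. This is condition (ii), and the theorem is proved. \qed

\end{document}
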